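# The Spectral Map on Moyal Spacetime and Its Converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balachandran, Govindarajan, Molina and Teotonio-Sobrinho showed that a Hamiltonian $H$ and its noncommutative version $\hat H$ have the same spectrum if $H$ is time-independent and the space coordinates commute. We remove both assumptions and prove converses. For arbitrary $\theta_{\mu\nu}$ and a broad class of time-dependent potentials, the theory is equivalent to a commutative one if and only if the plane waves in the potential commute. Otherwise no commutative potential reproduces its transition probabilities at two values of the coupling. For regular confining potentials in two and three space dimensions, $\hat H$ and $H$ have the same levels for all masses if and only if the space coordinates commute. For the Coulomb and related potentials, any space-space noncommutativity strictly raises the ground state energy. An example shows that accidental coincidences of spectra do occur.

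## 1. Introduction

Limits on the localisation of events in the presence of gravity [1], as well as string theory [2], lead to coordinates obeying

$$[\hat x_\mu,\hat x_\nu]=i\theta_{\mu\nu}\mathbb I,\qquad \mu,\nu=0,1,\dots,d,\tag{1.1}$$

with $\theta$ a constant real antisymmetric matrix. Noncommuting coordinates go back at least to Snyder [3].

Starting from the ideas of Doplicher, Fredenhagen and Roberts [1], Balachandran et al. [4] built a unitary quantum mechanics on (1.1) which allows $\theta_{0j}\neq0$. They found a *spectral map*: if $H$ is time-independent and $\theta_{ij}=0$ for $i,j\ge1$, then $\hat H$ and $H$ have the same spectrum. They remarked that the map may be lost when $\theta_{ij}\ne0$.

Later work has dealt with consequences of this theorem and with particular systems. Balachandran and Pinzul [5] traced the surviving degeneracies to deformed symmetries. Corrections to time-dependent transitions were computed in [6]. With $\theta_{ij}\neq0$, the oscillator has been solved [7] and the Coulomb problem treated perturbatively [8]. Isospectral families with $\theta$-dependent parameters were constructed in [9]. We know of no general converse to the spectral map.

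This paper gives such converses.

1. The map exists, for any $\theta$ and any time dependence, if the potential depends only on mutually commuting combinations of coordinates (Theorem 1).
2. Commutativity of the plane waves in the potential is necessary and sufficient for equivalence with *some* commutative theory (Theorem 2).
3. For regular confining potentials with $d\le3$ and $\theta_{ij}\ne0$, the levels differ for all masses outside a discrete set (Theorem 3).
4. For the Coulomb, Yukawa and related potentials, the levels differ for every mass and every $\theta_{ij}\neq0$ (Theorem 4).
5. For general potentials, equal spectra at a single mass do not imply that the coordinates commute (Theorem 5).

The first statement is elementary, and the work lies in the others.

We set $\hbar=1$ and write $\theta(k,k')=k_\mu\theta_{\mu\nu}k'_\nu$. Repeated indices are summed without a metric. The spatial block $(\theta_{ij})$ is denoted by $\Theta$.

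## 2. Qualitative Remarks

This section is motivation only.

### 2.1 Areas in Momentum Space

The plane waves $e_k=e^{ik\cdot\hat x}$ satisfy

$$e_ke_{k'}=e^{-\frac i2\theta(k,k')}e_{k+k'}.\tag{2.1}$$

Hence a closed polygon of momentum transfers acquires a phase given by its $\theta$-area, as in the Feynman rules of Filk [10]. If all transfers lie in a subspace on which $\theta$ vanishes, no polygon has area.

If instead the potential contains two noncommuting waves, the parallelogram $k,k',-k,-k'$ occurs at fourth order, with positive weight. The difficulty is that other polygons might cancel it. We will find an observable in which all fourth-order contributions combine into a square.

### 2.2 Levels and Probabilities

A time-dependent Hamiltonian in general has no energy levels. We therefore compare transition probabilities, which make sense for every potential. For static potentials we also compare levels. These carry less information, and there we must either vary the mass or restrict the potential.

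## 3. Representation Theory

### 3.1 The Commutative Case

Let $P_\mu=-i\partial_\mu$ and $H=h(\vec P)+gV(x_0,\vec x)$. The kinetic energy $h$ is real, continuous and polynomially bounded, and $g$ is a real coupling. The Schrödinger constraint is $K_0\psi=0$, where

$$K_0=P_0+h(\vec P)+gV(x).$$

On $L^2(\mathbb R^{1+d})$ this operator encodes the propagator $U$ through [11]

$$(e^{-i\tau K_0}\psi)(t)=U(t,t-\tau)\,\psi(t-\tau).\tag{3.1}$$

If $V$ is periodic in time, $K_0$ acting on periodic functions is the quasi-energy operator.

### 3.2 The Noncommutative Case

#### 3.2.1 The Schrödinger Constraint

We identify $\int\psi(p)e_p\,dp$ with the function $\int\psi(p)e^{ip\cdot x}dp$. Left multiplication is then

$$\hat x^L_\mu=x_\mu-\tfrac12\theta_{\mu\nu}P_\nu,\qquad (e_k^L\psi)(p)=e^{-\frac i2\theta(k,p)}\psi(p-k).\tag{3.2}$$

The operator $\hat V$ is obtained from $V$ by replacing each $e^{ik\cdot x}$ with $e^L_k$ (Weyl ordering). The constraint operator is

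$$K_\theta=P_0+h(\vec P)+g\hat V.$$

#### 3.2.2 The Inner Product

The symbols of [4] have the time exponential on the right. One passes to them with the unitary $M=\exp(-\frac i2P_0\theta_{0j}P_j)$, which gives

$$M\hat x_0^LM^{-1}=x_0-\theta_{0j}P_j,\qquad M\hat x_j^LM^{-1}=X_j:=x_j-\tfrac12\theta_{jl}P_l .$$

Neither expression contains $P_0$. Therefore $MK_\theta M^{-1}=P_0+\hat H(x_0)$, where $\hat H(t)$ acts on $L^2(\mathbb R^d)$. The inner product of this space is that of [4], and (3.1) holds with the propagator of $\hat H(t)$. For static $V$,

$$\hat H=h(\vec P)+gV(\vec X),\tag{3.3}$$

which involves only $\Theta$.

#### 3.2.3 Transition Probabilities

Let $G=G_0\oplus\Lambda$ be a closed subgroup of $\mathbb R^{1+d}$, with $G_0$ a linear subspace and $\Lambda$ a lattice of rank $\ell$. Let $dk$ be its Haar measure. Let $\mathcal B$ be the space of continuous functions on $G$ which decay faster than any power. We consider potentials

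$$V(x)=\int_Gv(k)e^{ik\cdot x}dk,\qquad v\in\mathcal B,\quad v(-k)=\overline{v(k)}.\tag{3.4}$$

These include pulses and static wells ($\ell=0$), periodically driven wells ($\ell=1$), and crystals in space or spacetime. The set $\{v\ne0\}$ generates an open subgroup, again of the same form, and we take $G$ to be this subgroup.

By (2.1), $\mathcal B$ is an algebra with product

$$(a\star b)(q)=\int_Ga(k)\,b(q-k)\,e^{-\frac i2\theta(k,q)}dk .$$

It has the involution $a^*(k)=\overline{a(-k)}$, the derivations $\partial_\mu a=ik_\mu a$, and the trace $\langle a\rangle=a(0)$. We put $\|a\|^2=\langle a^*\star a\rangle=\int|a|^2dk$.

Fix an initial momentum $p$. Set $\epsilon(p)=p_0+h(\vec p)$ and $\delta(k)=\epsilon(p+k)-\epsilon(p)$. Then

$$e^{-i\tau K_\theta}e_p=e^{-i\tau\epsilon(p)}\Big(e_p+\int_Gu_\tau(k)\,e_ke_p\,dk\Big),$$

where

$$i\dot u=\delta\, u+g\,v\star u+gv,\qquad u_0=0.\tag{3.5}$$

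The map $u\mapsto v\star u$ is bounded in each norm $\sup(1+|k|)^N|u(k)|$. So the Dyson series of (3.5) converges in all these norms. Its sum is continuous in $p$ and, by (3.5), smooth in $\tau$. We define

$$\Pi_\tau(k)=|u_\tau(k)|^2,\qquad k\neq0 .$$

This is the probability of an energy-momentum transfer $k$ in an experiment of duration $\tau$, in plane-wave normalisation. For static $V$ it is the ordinary transition probability. For periodic driving it is the probability resolved in the number of absorbed quanta [11]. The phase $M$ does not affect it.

## 4. The Spectral Map

### 4.1 Commuting Coordinates

**Theorem 1.** *Let $\mathcal L\subset\mathbb R^{1+d}$ be a subspace on which $\theta$ vanishes, and let $V$ depend only on the combinations $k\cdot x$ with $k\in\mathcal L$. Then there is a unitary function $W$ of the momenta such that $K_\theta=WK_0W^{-1}$ for all $h$ and $g$. If $V$ is static, $\hat H$ and $H$ are unitarily equivalent. If $V$ is bounded and time-periodic, so are the two quasi-energy operators.*

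*Proof.* Let $Q$ be the orthogonal projector on $\mathcal L$, so that $Q\theta Q=0$. The matrix $S=-\frac12(Q\theta-\theta Q)$ is symmetric, and $k^TS=-\frac12k^T\theta$ for $k\in\mathcal L$. Put $W=\exp(\frac i2P\cdot SP)$. Then $Wx_\mu W^{-1}=x_\mu+(SP)_\mu$, so (3.2) gives

$$W(k\cdot x)W^{-1}=k\cdot\hat x^L,\qquad k\in\mathcal L .$$

Hence $WVW^{-1}=\hat V$, while $W$ commutes with $P_0+h(\vec P)$.

For static $V$, apply the same construction to (3.3), with $\Theta$ in place of $\theta$. For periodic $V$, the operators $W$ and $M$ act on time-periodic functions as well, and the identity $We^{ik\cdot x}W^{-1}=e_k^L$ holds there for every wave occurring in $V$. ∎

The theorem of [4] is the case where $\mathcal L$ is the whole spatial subspace. The same mechanism underlies the observation of Ho and Kao [12] that a two-body spectrum is undeformed when the relative coordinates commute.

### 4.2 A Sum Rule

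**Lemma 1.** *For each fixed $\mu$, the coefficient of $\tau^4$ in $\int k_\mu^2\,\Pi_\tau(k)\,dk$ is*

$$-\frac{g^2}{12}\int k_\mu^2\,\delta(k)^2|v(k)|^2dk+g^3C_\mu-\frac{g^4}{12}\big\|[v,\partial_\mu v]_\star\big\|^2,\tag{4.1}$$

*where $C_\mu$ does not depend on $g$.*

*Proof.* Write $\mathcal Da=\delta a+g\,v\star a$. From (3.5),

$$u_\tau=g\Big(-i\tau v-\frac{\tau^2}2\mathcal Dv+\frac{i\tau^3}6\mathcal D^2v\Big)+O(\tau^4).$$

So the coefficient of $\tau^2$ in $\Pi_\tau$ is $g^2|v|^2$, and that of $\tau^4$ is

$$g^2\Big(\tfrac14|\mathcal Dv|^2-\tfrac13\,\mathrm{Re}\,\bar v\,\mathcal D^2v\Big).$$

The part of order $g^2$ in this expression is $-\delta^2|v|^2/12$. The part of order $g^4$ is $\frac14|v\star v|^2-\frac13\mathrm{Re}\,\bar v\,(v\star v\star v)$.

Multiply the latter by $k_\mu^2$ and integrate. Let $f=\partial_\mu v=f^*$, omit the stars, and put $A=\langle vvff\rangle$ and $B=\langle vfvf\rangle$. The Leibniz rule and cyclicity of the trace give

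$$\tfrac14\|vf+fv\|^2-\tfrac13\langle f(fvv+vfv+vvf)\rangle=\tfrac12(A+B)-\tfrac13(2A+B)=-\tfrac16(A-B).$$

Finally, $\|[v,f]\|^2=2(A-B)$. ∎

The last term of (4.1) vanishes in every commutative theory, whatever its potential.

### 4.3 The Converse

**Theorem 2.** *Let $\theta$ be arbitrary and let $V$ be as in (3.4). If $\ell\ge2$, assume also that $v$ decays exponentially. The following are equivalent.*

*(i) The plane waves $e_k$, $k\in G$, commute with one another.*

*(ii) There are a potential $V'$ of the form (3.4) and a unitary function $W$ of the momenta such that $K_\theta[gV]=WK_0[gV']W^{-1}$ for all $h$ and $g$.*

*(iii) There is a potential $V'$ of the form (3.4) with the following property. For one $h$, one $p$ and two distinct nonzero values of $g$, the probabilities $\Pi_\tau(k)$ agree at small $\tau$ with those of the commutative theory with potential $gV'$.*

*If $\ell\le1$, these conditions hold exactly when $\theta$ vanishes on $G$, and one can then take $V'=V$.*

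*Proof that (i) implies (ii).* Condition (i) says that $\theta(G,G)\subset2\pi\mathbb Z$. By continuity, $\theta(G_0,G)=0$. Choose a basis $\lambda_a$ of $\Lambda$ and write $\theta(\lambda_a,\lambda_b)=2\pi N_{ab}$. For $k=\xi+\sum n_a\lambda_a$ with $\xi\in G_0$, put

$$\sigma(k)=(-1)^{\sum_{a<b}N_{ab}n_an_b}.$$

Then $\sigma(-k)=\sigma(k)$ and $\sigma(k+k')\,e^{-\frac i2\theta(k,k')}=\sigma(k)\sigma(k')$.

Every momentum is uniquely $p+k$, with $k\in G$ and $p$ in a fixed Borel fundamental domain of $G$. Define $W^{-1}$ by $e_ke_p\mapsto\sigma(k)e^{i(k+p)\cdot x}$. This is multiplication by a phase in momentum space, and it carries $e^L_{k'}$ to $\sigma(k')e^{ik'\cdot x}$ for $k'\in G$. So (ii) holds with $v'=\sigma v$.

If $\ell\le1$, then $\theta(G_0,G)=0$ and antisymmetry force $\theta=0$ on $G$. In that case $\sigma=1$.

*Proof that (ii) implies (iii).* Conjugation by $W$ changes momentum-space kernels only by phases. The probabilities therefore agree almost everywhere, and by continuity everywhere.

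*Proof that (iii) implies (i).* The terms of order $\tau^2$ give $|v'(k)|=|v(k)|$ for $k\ne0$. The first term of (4.1) is thus the same in both theories, and

$$C_\mu-C'_\mu=\frac g{12}\big\|[v,\partial_\mu v]_\star\big\|^2 .$$

This holds for two values of $g$, so

$$[v,\partial_\mu v]_\star=0\quad\text{for all }\mu.\tag{4.2}$$

We will use the formula

$$[a,b]_\star(q)=-2i\int a(k)\,b(q-k)\sin\tfrac12\theta(k,q)\,dk.\tag{4.3}$$

Let $\xi\in G_0$. Evaluate (4.2) at $q=s\xi$, divide by $s$ and let $s\to0$. Dominated convergence gives

$$\int k_\mu\,\theta(k,\xi)\,|v(k)|^2dk=0 .$$

Contracting with $\theta_{\mu\nu}\xi_\nu$ yields $\int\theta(k,\xi)^2|v|^2dk=0$. Hence $\theta(G,G_0)=0$, which proves (i) when $\ell\le1$.

For $\ell\ge2$, fix $\zeta\in\mathbb R^{1+d}$ and let $v_n=(\zeta\cdot\partial)^nv$. We claim that $[v,v_n]=0$ for all $n$. The case $n=1$ is (4.2). If the claim holds for $n$, differentiation gives

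$$c:=[v,v_{n+1}]=-[v_1,v_n].$$

Both $v_1$ and $v_n$ commute with $v$, so $c$ does too. Since $c^*=-c$,

$$\|c\|^2=-\langle[v,v_{n+1}]\,c\rangle=\langle v_{n+1}[v,c]\rangle=0,$$

and the claim follows. The corresponding fact for analytic Hermitian matrices is known [13].

By (4.3), the function

$$s\mapsto\int v(k)v(q-k)\,e^{is\zeta\cdot(q-k)}\sin\tfrac12\theta(k,q)\,dk$$

vanishes to all orders at $s=0$. It is real analytic because $v$ decays exponentially, so it vanishes identically. As $\zeta$ is arbitrary, uniqueness of the Fourier transform gives $v(k)v(q-k)\sin\frac12\theta(k,q)=0$. Thus $\theta(k,k')\in2\pi\mathbb Z$ whenever $v(k)v(k')\ne0$. Such momenta generate $G$, and (i) follows. ∎

The two couplings can be taken to be $\pm g$, that is, particles of opposite charge in the same field.

## 5. Energy Levels

From now on, except in Section 6.1, $V$ is static and $h=\vec P^2/2m$. The coupling is absorbed in $V$.

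Call a smooth real $V$ *confining* if, for some $\gamma,c>0$,

$$V\ge c|x|^\gamma-C,\qquad|\partial^\alpha V|\le C_\alpha(1+|x|)^{\gamma-|\alpha|}.$$

Call it *regular* if in addition $\nabla V\neq0$ outside a compact set. Every nonconstant polynomial with positive definite leading part is regular and confining.

### 5.1 The Limit of Large Mass

Let $\Theta$ have nonzero eigenvalues $\pm i\theta_1,\dots,\pm i\theta_r$, with $\theta_a>0$, and a kernel of dimension $\kappa=d-2r$. Write $x=(y,z)$ with $z$ in the kernel, and put $C_\Theta=\prod_a2\pi\theta_a$.

The operators $Y_j=x_j+\frac12\theta_{jl}P_l$ commute with $\vec X$, and $e^{ik\cdot Y}$ shifts the momentum by $k$. By the Stone–von Neumann theorem,

$$L^2(\mathbb R^d)=\mathfrak h\otimes\mathfrak h'\otimes L^2(\mathbb R^\kappa),\qquad \hat V=\int^\oplus A(z)\otimes\mathbb I\;dz .$$

Here the $y$-components of $X$ and $Y$ act irreducibly on $\mathfrak h$ and $\mathfrak h'$ respectively, and $A(z)$ is the Weyl quantisation of $V(\cdot,z)$.

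We need two standard consequences of the global pseudodifferential calculus [14].

- The operators $A(z)$ are self-adjoint on a common domain and depend smoothly on $z$. They have compact resolvents and Schwartz eigenfunctions.
- For each $\beta>0$ there are $C,c>0$ with $\mathrm{tr}\,e^{-\beta A(z)}\le Ce^{-c|z|^\gamma}$. Indeed, up to a remainder bounded uniformly in $z$, $A(z)$ is an anti-Wick operator whose symbol is at least $c'|x|^\gamma-C'$, and Berezin's inequality applies.

In particular $\hat V$ is bounded below, and we define $\hat H$ as a form sum. Let $\lambda_0(z)\le\lambda_1(z)\le\dots$ be the eigenvalues of $A(z)$. Define measures on the energy axis by

$$\mu_\Theta(I)=C_\Theta\sum_n\mathrm{vol}\{z:\lambda_n(z)\in I\},\qquad\mu_0(I)=\mathrm{vol}\{x:V(x)\in I\}.$$

For $\kappa=0$ the $z$-space is a single point of unit volume.

**Lemma 2.** *For confining $V$ and every $\beta>0$,*

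$$\lim_{m\to\infty}\Big(\frac{2\pi\beta}m\Big)^{d/2}\mathrm{Tr}\,e^{-\beta\hat H}=\int e^{-\beta E}\,d\mu_\Theta(E).$$

*The same holds for $H$, with $\mu_0$ in place of $\mu_\Theta$.*

*Proof.* We use the coherent-state method for classical limits [15]. The statement for $H$ is the case $r=0$.

The Golden–Thompson inequality bounds the trace above by $\|e^{-\beta\hat V/2}e^{-\beta\vec P^2/4m}\|^2_{\rm HS}$. The Weyl symbol of $e^{-\beta\hat V/2}$ has squared $L^2$ norm $C_\Theta\int\mathrm{tr}\,e^{-\beta A(z)}dz$. By (3.2), the momentum-space kernel of this operator is the Fourier transform of the symbol times a phase. The upper bound therefore equals $(m/2\pi\beta)^{d/2}\int e^{-\beta E}d\mu_\Theta$.

For the lower bound, choose a unit Schwartz vector $\chi\in\mathfrak h'$ and a real unit vector $\eta\in C_c^\infty(\mathbb R^\kappa)$. Let $\varphi_n(z')$ be a measurable choice of orthonormal eigenvectors of $A(z')$. Set

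$$\Phi_{n,z',k}=e^{ik\cdot Y}\big(\varphi_n(z')\otimes\chi\otimes\eta(\cdot-z')\big),\qquad k\in\mathbb R^d .$$

The orthogonality relations for Weyl operators give

$$\frac{C_\Theta}{(2\pi)^d}\sum_n\int dz'\,dk\;|\Phi\rangle\langle\Phi|=\mathbb I .$$

Let $\bar p$ and $\Delta$ be the mean and the variance of the momentum in $\Phi_{n,z',0}$. Both are finite and independent of $m$. We have

$$\langle\Phi,\hat H\Phi\rangle=\frac{(k+\bar p)^2+\Delta}{2m}+\int\eta(z-z')^2\langle\varphi_n(z'),A(z)\varphi_n(z')\rangle\,dz .$$

Insert the resolution of the identity in the trace, apply Jensen's inequality, and integrate over $k$. Now let $m\to\infty$, and afterwards let $\eta^2$ tend to a delta function. Fatou's lemma, used at each step, gives the lower bound $C_\Theta\sum_n\int e^{-\beta\lambda_n(z')}dz'$. ∎

### 5.2 Confining Potentials

**Theorem 3.** *Let $\Theta\neq0$ and let $V$ be confining. Assume one of the following:*

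*(a) $V$ is regular and $\kappa\le1$, the latter being automatic for $d\le3$;*

*(b) the global minima of $V$ are nondegenerate, and $d$ is arbitrary.*

*Then the set of masses for which $\hat H$ and $H$ have the same eigenvalues, counted with multiplicity, is bounded above and has no accumulation point in $(0,\infty)$.*

*Proof.* We first show that $\mu_\Theta\ne\mu_0$.

In case (a), the coarea formula shows that $\mu_0$ has a locally bounded density above some energy $E_*$. If $\kappa=0$, then $\mu_\Theta$ has atoms above $E_*$, and the two measures differ.

If $\kappa=1$, the eigenvalues of $A(z)$ can be labelled by $C^1$ functions $\nu_n(z)$. This is Rellich's theorem in the form proved in [16] for smooth families with common domain and compact resolvent. Each $\nu_n$ tends to infinity with $|z|$, so it has a global minimum.

Only finitely many of these minima are at most $E_*$. Indeed, such minima lie in a fixed compact interval of $z$. There $A'(z)$ is uniformly $A(z)$-bounded, so $|\nu_n'|\le C(1+|\nu_n|)$. By Gronwall's inequality the corresponding values $\nu_n(0)$ are bounded, and $A(0)$ has discrete spectrum.

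Choose then a branch whose minimum $\nu_*$ exceeds $E_*$. Its derivative vanishes at the minimum, so

$$\varepsilon^{-1}\mu_\Theta\big([\nu_*,\nu_*+\varepsilon]\big)\to\infty\qquad(\varepsilon\to0).$$

The measure $\mu_0$ does not have this property.

In case (b), an interval of length $\varepsilon$ at the bottom of the support of $\mu_0$ has measure $O(\varepsilon^{d/2})$. Let $z_0$ minimise $\lambda_0$. The smooth function $\langle\varphi_0(z_0),A(z)\varphi_0(z_0)\rangle$ majorises $\lambda_0(z)$ and has its minimum at $z_0$. So $\lambda_0(z)\le\lambda_0(z_0)+C|z-z_0|^2$ near $z_0$. The corresponding interval for $\mu_\Theta$ thus has measure at least $c\,\varepsilon^{\kappa/2}$. Since $\kappa<d$, the measures differ.

In both cases their Laplace transforms differ at some $\beta$. By Lemma 2, the spectra differ for all large $m$.

Finally, both Hamiltonians are self-adjoint holomorphic families of type (B) in $1/m$, with compact resolvents. Their eigenvalues therefore lie on branches which are real analytic for $0<m<\infty$, and locally finite in number [17]. Suppose the spectra agreed at distinct masses converging to some $m_*\in(0,\infty)$. Two branches are either identical, or distinct in a punctured neighbourhood of $m_*$. Every branch of either operator would then be a branch of the other, with the same multiplicity. The spectra would agree for all $m$, a contradiction. ∎

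Together with (3.3), this shows that for these potentials the hypothesis $\theta_{ij}=0$ of [4] is necessary and sufficient for the levels to agree at all masses.

## 6. Examples

### 6.1 Plane Waves

Take the Moyal plane of [4], with $d=1$ and $\theta_{01}\neq0$. By Theorem 1, every travelling profile $V(ax_0+bx_1)$ admits a spectral map. By Theorem 2, these are the only potentials (3.4) with $\ell\le1$ which do. In particular, no nonzero localised pulse admits one, and neither does a localised well with nontrivial periodic driving.

For $\ell=2$, let $V=2\cos(k\cdot x)+2\cos(k'\cdot x)$ with $k$ and $k'$ independent. The last term of (4.1) is

$$-\tfrac43\,g^4\,(k_\mu^2+k_\mu'^2)\,\sin^2\tfrac12\theta(k,k').$$

Thus a static lattice of wave number $q$, combined with a uniform oscillation of frequency $\omega$, behaves commutatively exactly when $\theta_{01}\omega q\in2\pi\mathbb Z$.

### 6.2 The Coulomb Potential and Its Relatives

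Consider potentials given, in the sense of distributions, by

$$V(x)=c+\int_{\mathbb R^d}\rho(k)\big[\mathbf 1_{|k|\le1}-\cos(k\cdot x)\big]dk.\tag{6.1}$$

Here $\rho$ is even, positive almost everywhere and bounded for $|k|>1$, and $\int_{|k|\le1}k^2\rho\,dk<\infty$.

The class contains the attractive Coulomb and Yukawa potentials in $d=3$. It also contains Gaussian wells, $\log|x|$, the powers $|x|^a$ with $0<a<2$, and positive combinations of these.

For Schwartz $\psi$ in momentum space, the expectation value of $\hat H$ is

$$q_\Theta(\psi)=\int\Big(\frac{p^2}{2m}+c\Big)|\psi|^2dp+\int\rho(k)\Big[\mathbf 1_{|k|\le1}\|\psi\|^2-\mathrm{Re}\int\overline{\psi(p+k)}\,e^{-\frac i2\theta(k,p)}\psi(p)\,dp\Big]dk .$$

Let $\hat E_0$ be its infimum over unit vectors.

**Theorem 4.** *Suppose that the closure of $q_0$ defines an operator $H$ whose spectrum begins with an isolated eigenvalue $E_0$ of finite multiplicity. Then $\hat E_0>E_0$ for every $\Theta\ne0$.*

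*Proof.* We adapt the diamagnetic inequality [18] to momentum space. Write $\psi=|\psi|u$ with $|u|=1$. Then $q_\Theta(\psi)=q_0(|\psi|)+D(\psi)$, where

$$D(\psi)=\frac12\iint\rho(k)\,|\psi(p)|\,|\psi(p+k)|\,\Big|u(p+k)-e^{-\frac i2\theta(k,p)}u(p)\Big|^2dp\,dk\ \ge0 .$$

The form $q_0$ is continuous in the norm $\|(1+|p|)^N\psi\|+\|\nabla\psi\|$ for large $N$. So $|\psi|$ lies in the form domain of $H$, by mollification, and $\hat E_0\ge E_0$.

Suppose that equality holds, and let $\psi_n$ be a normalised minimising sequence. Then $q_0(|\psi_n|)\to E_0$ and $D(\psi_n)\to0$. Since $E_0$ is isolated and of finite multiplicity, a subsequence of $|\psi_n|$ converges in $L^2$, and almost everywhere, to a unit vector $\varphi$. Along a further subsequence, the integrand of $D$ tends to zero almost everywhere. Hence

$$u_n(p+k)\,\overline{u_n(p)}\to e^{-\frac i2\theta(k,p)}$$

for almost all $(p,k)$ with $\varphi(p)\varphi(p+k)>0$.

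Now compare the two routes from $p$ to $p+k+k'$ around a parallelogram. The phases $u_n$ cancel, leaving $e^{i\theta(k,k')}=1$ for almost all $(p,k,k')$ such that $\varphi>0$ at the four corners. These triples have positive measure, by continuity of translations in $L^2$. But for $\Theta\ne0$, the condition $\theta(k,k')\in2\pi\mathbb Z$ defines a null set. This is a contradiction. ∎

For the external Coulomb potential $-e^2/|x|$ studied in [8], we obtain $\hat E_0>-me^4/2$ for every mass and every $\Theta\ne0$. No expansion in $\Theta$ is involved.

### 6.3 An Accidental Coincidence

**Theorem 5.** *Let $d=2$. For every $m$ and every $\Theta\neq0$, there is a real Schwartz potential for which $H$ and $\hat H$ both have spectrum $\{E\}\cup[0,\infty)$, with the same simple eigenvalue $E<0$.*

*Proof.* We adapt the weak-coupling analysis of Simon [19]. By rescaling $V$ we may put $2m=1$. For $v$ smooth, real, even and compactly supported, define

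$$J_b(v)=\iint\frac{v(p)\,v(p-p')\,v(p')\,\big(1-\cos\frac12\theta(p,p')\big)}{(p^2+b^2)(p'^2+b^2)}\,dp\,dp' .$$

The integrand is bounded uniformly in $b$, so $J_b\to J_0$ as $b\to0$.

Take $v=v_*+s\eta$, with $v_*$ and $\eta$ of this type. Let $v_*(0)=-1$, $\eta(0)=0$ and $\eta\ge0$, with $\eta>0$ on a punctured disc about the origin. Then $J_0(v)$ is a cubic in $s$ with leading coefficient $J_0(\eta)>0$. It therefore has opposite signs at $s=\pm s_0$, for some $s_0$. All estimates below are uniform in $|s|\le s_0$.

Let the potential have Fourier coefficients $gv$, with $g>0$ small. Its kernel is $gw$, where

$$w(p,p')=v(p-p')\,e^{-\frac i2\theta(p,p')}.$$

The operator $\hat V(\vec P^2+1)^{-1}$ is Hilbert–Schmidt, so the essential spectrum is $[0,\infty)$. Since $\|\hat V\|<1$, any negative eigenvalue is $-b^2$ with $0<b<1$.

Work in the Banach space of bounded continuous functions with finite norm

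$$\sup|\phi|+\sup_{0<|p|\le1}|\phi(p)-\phi(0)|/|p| .$$

Put $I_b=\int_{|p|\le1}(p^2+b^2)^{-1}dp=\pi\ln(1+b^{-2})$ and

$$(T\phi)(p)=\int\frac{w(p,p')\phi(p')-\mathbf 1_{|p'|\le1}\,v(p)\phi(0)}{p'^2+b^2}\,dp' .$$

For $|p'|\le1$, the numerator and its $p$-gradient are $O(|p'|\,\|\phi\|)$. For $|p'|>1$, the integral runs over a disc of fixed radius. Hence $T$ and $\partial_bT$ are bounded uniformly for $0<b\le1$.

With $\phi=(p^2+b^2)\psi$, the eigenvalue equation is equivalent to

$$(1+gT)\phi=-gI_b\,\phi(0)\,v$$

in this space. For small $g$ it has at most one independent solution. It has one exactly when

$$\frac1{I_b}=F_\Theta(b):=-g\big[(1+gT)^{-1}v\big](0).\tag{6.2}$$

Each term of the Neumann series for $F_\Theta$ is real, because $w$ is Hermitian. Moreover $F_\Theta=g+O(g^2)$ and $\partial_bF_\Theta=O(g^2)$. The left side of (6.2) increases from zero, and its derivative is bounded below on $(0,1]$ by a positive constant. So (6.2) has exactly one root $b_\Theta(s)$. It is continuous in $s$ and tends to zero with $g$. All of this holds for $\Theta=0$ as well.

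Since $w(p,0)=w(0,p)=v(p)$, the first two terms of the series do not depend on $\Theta$. The third gives

$$F_\Theta(b)-F_0(b)=g^3J_b(v)+O(g^4).$$

For small $g$, the difference $b_\Theta(s)-b_0(s)$ therefore has opposite signs at $s=\pm s_0$. It vanishes at some intermediate $s$. ∎

This potential depends on both noncommuting coordinates, so Theorem 2 applies to it. The two theories have the same spectrum, but their transition probabilities can agree for at most one nonzero multiple of the potential.

## 7. Towards a Purely Spectral Criterion

Theorem 5 shows that the spectrum at a single mass cannot decide in general whether the coordinates commute. Three narrower questions are not settled here.

1. Our converse for time-dependent potentials uses transition probabilities. We do not know whether quasi-energies, given for all couplings, would suffice.
2. We do not know whether one coupling is enough in Theorem 2, or whether exponential decay can be dropped when $\ell\geq2$.
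3. The potential of Theorem 5 is not confining, so the exceptional set in Theorem 3 may always be empty.
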